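\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Alg}{\mathbb A}
\newcommand{\s}{\mathfrak s}
\newcommand{\SW}{SW}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title{Higher Type Adjunction Inequalities and the Fundamental Group}
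\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove adjunction inequalities which depend on the image of the fundamental group of an embedded surface, through homology with coefficients in $\Q(t)$. They extend the higher type inequality of Ozsv\'ath and Szab\'o from $b_1=0$ to arbitrary $b_1$, and they give sharp genus bounds which ordinary homology does not detect. The proof applies Smith theory and Brill--Noether theory to cyclic covers of large prime degree. We also find the optimal form of the untwisted inequalities. When $b_2^+>1$, we use the simple type theorem to remove both the homological hypothesis and the restriction on the self-intersection number.
\end{abstract}

\maketitle

\section{Introduction}

The adjunction inequality of Kronheimer--Mrowka~\cite{KM1} and Morgan--Szab\'o--Taubes~\cite{MST} bounds the genus of a surface in a four-manifold in terms of the Seiberg--Witten basic classes. Ozsv\'ath and Szab\'o~\cite{OS} showed that the bound improves when the moduli space has positive dimension. The improvement depends on the map which the surface induces on first homology. We show that the map on fundamental groups contributes more than its abelianization does. We also determine the best form of the homological bounds.

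We first fix notation. Throughout, $X$ is a smooth, closed, connected, oriented four-manifold with $b_2^+(X)>0$ and a homology orientation, and $i\colon\Sigma\to X$ is a closed, connected, oriented, embedded surface of genus $g>0$. For $Y=X$ or $\Sigma$, put $\Alg(Y)=\Lambda^*H_1(Y;\Q)\otimes\Q[U]$, with $U$ of degree two, and write $d(b)$ for the degree of a homogeneous element $b$. A $\SpinC$ structure $\s$ has an invariant $\SW_{X,\s}\colon\Alg(X)\to\Q$, supported in the degree $d(\s)$ equal to the dimension of the moduli space. We call $\s$ \emph{basic} if this function is non-zero. Define the even integer
$$\nu=-\langle c_1(\s),[\Sigma]\rangle+[\Sigma]\cdot[\Sigma].$$
The pair $(\Sigma,\s)$ is \emph{admissible} if $[\Sigma]$ is not torsion, $[\Sigma]\cdot[\Sigma]\geq0$ and $\nu\geq0$. When $b_2^+(X)=1$, the invariants of an admissible pair are taken in the chamber given by the component of $\{v\neq0:v^2\geq0\}$ containing $\PD[\Sigma]$. When $b_2^+(X)>1$, we can orient $\Sigma$ so that $\nu=|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]$, and the condition on $\nu$ is then no restriction.

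The inequalities of~\cite{OS} concern admissible pairs. The first says that
\begin{equation}\label{eq:OS}
\nu+2d(\s)\leq 2g-2\qquad\text{if $b_1(X)=0$ and $\s$ is basic.}
\end{equation}
For general $b_1$, suppose that $\SW_{X,\s}(a\cdot i_*b)\neq0$ with $b\in\Alg(\Sigma)$. Then $\nu+d(b)\leq2g-2$. Moreover $\nu+2d(b)\leq2g-2$, provided that the kernel of $H_1(\Sigma;\Q)\to H_1(X;\Q)$ contains an isotropic subspace of dimension $d(b)$. Mu\~noz and Wang~\cite{MW} gave another proof in most cases, and Sung~\cite{Sung} obtained variants in which $\nu$ or $[\Sigma]\cdot[\Sigma]$ is assumed large compared with $b_1(X)$. Recently He, Li and Wang~\cite{HLW} proved the simple type conjecture, so that $d(\s)=0$ in~\eqref{eq:OS} when $b_2^+(X)>1$. The cases of interest are therefore $b_1>0$ and $b_2^+=1$.

Our main result takes its simplest form for connected sums with copies of $S^1\times S^3$.

\begin{theorem}\label{thm:Sum}
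Let $X=X_0\,\#\,m(S^1\times S^3)$ with $b_1(X_0)=0$. Let $\s$ be induced from a basic class $\s_0$ of $X_0$, and let $(\Sigma,\s)$ be admissible. Denote by $w_1,\dots,w_{2g}$ the images of generators of $\pi_1(\Sigma)$ in the free factor $\langle x_1,\dots,x_m\rangle$ of $\pi_1(X)$. Let $r$ be the rank over $\Q(t_1,\dots,t_m)$ of the matrix of abelianized Fox derivatives $(\partial w_k/\partial x_l)$. Then
$$\nu+2d(\s_0)+2r\leq 2g-2.$$
\end{theorem}

\begin{remark}
The case $m=0$ is~\eqref{eq:OS}. The inequalities of~\cite{OS} see only the rank of this matrix at $t_1=\dots=t_m=1$. That rank can be zero while $r=m-1$, and Theorem~\ref{thm:Sum} is sharp in such cases (Section~\ref{sec:Examples}).
\end{remark}

For the general statement, fix $\phi\in H^1(X;\Z)$. Let $\Q(t)_\phi$ be the local system on which a loop $\gamma$ acts by $t^{\phi(\gamma)}$, and let $\omega_\phi$ be the rank of the pairing
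$$H^1(X;\Q(t)_\phi)\times H^1(X;\Q(t)_{-\phi})\longrightarrow\Q(t),\qquad (y,z)\mapsto\langle y\cup z,[\Sigma]\rangle.$$

\begin{theorem}\label{thm:Twisted}
If $(\Sigma,\s)$ is admissible and $\s$ is basic, then for every $\phi\in H^1(X;\Z)$
\begin{equation}\label{eq:Twisted}
\nu+2d(\s)\leq 2g-2+2h+\omega_\phi,
\end{equation}
where $h=\dim H_1(X,\Sigma;\Q(t)_\phi)$. More precisely, let $\gamma_1,\dots,\gamma_j$ be loops based at a point of $\Sigma$ with $\SW_{X,\s}(U^q\gamma_1\cdots\gamma_j)\neq0$. Then one may take for $h$ the dimension of their span in $H_1(X,\Sigma;\Q(t)_\phi)$.
\end{theorem}

\begin{remark}
For $\phi=0$ we have $2h+\omega_0\leq2b_1(X)$. So~\eqref{eq:Twisted} contains~\eqref{eq:OS}, and also Sung's inequality $\nu+2d(\s)-2b_1(X)\leq2g-2$ without his additional hypothesis. Finite covers were used to improve the adjunction inequality by Friedl and Vidussi~\cite{FV}, who exploit the non-vanishing of the invariants of the cover. In the setting of Theorem~\ref{thm:Sum}, the invariants of the covers we use typically vanish.
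\end{remark}

We turn to the untwisted inequalities. The two bounds of~\cite{OS} for general $b_1$ are consequences of a single one, with no condition on $d(b)$.

\begin{theorem}\label{thm:Kernel}
Let $(\Sigma,\s)$ be admissible, and let $\kappa$ be the dimension of the kernel of $H_1(\Sigma;\Q)\to H_1(X;\Q)$. If $\SW_{X,\s}(a\cdot i_*b)\neq0$ for some $a\in\Alg(X)$ and homogeneous $b\in\Alg(\Sigma)$, then
$$\nu+d(b)+\min\{d(b),\kappa\}\leq 2g-2.$$
\end{theorem}

This is sharp when $b_2^+=1$. When $b_2^+>1$, none of the hypotheses on $\Sigma$ is needed, apart from one unavoidable exception.

\begin{theorem}\label{thm:BigPlus}
Suppose that $b_2^+(X)>1$, and let $\Sigma$ have arbitrary self-intersection number. If $\SW_{X,\s}(a\cdot i_*b)\neq0$ for some $a\in\Alg(X)$ and homogeneous $b\in\Alg(\Sigma)$, then
$$|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]+2d(b)\leq 2g-2,$$
except possibly when $d(b)=g$ and $|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]=0$. In the exceptional case, $[\Sigma]$ is torsion or has negative square.
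\end{theorem}

\begin{remark}
For negative squares and $b=1$, this was proved in~\cite{OSThom} when all basic classes have dimension zero. That condition can fail when $b_1>0$, even granted the simple type theorem. Theorem~\ref{thm:BigPlus} is the only one of the four theorems which uses the preprint~\cite{HLW}.
\end{remark}

\begin{remark}
Two natural strengthenings remain unproved. One is to replace $r$ in Theorem~\ref{thm:Sum} by the rank of the free group $\langle w_1,\dots,w_{2g}\rangle$. By Section~\ref{sec:Examples}, nothing larger is possible. The other is to drop $\omega_\phi$ from~\eqref{eq:Twisted} when $b_2^+>1$; Theorem~\ref{thm:BigPlus} does this only for $\phi=0$.
\end{remark}

\medskip
\noindent{\bf Theorem~\ref{thm:Twisted} $\Rightarrow$ Theorem~\ref{thm:Sum}.}
The structure $\s$ is basic and $d(\s)=d(\s_0)+m$, by~\eqref{eq:Surgery} below. Choose $\phi$ so that the substitution $t_l=t^{\phi(x_l)}$ preserves the rank $r$. Since $b_1(X_0)=0$, the classes of the $x_l$ form a basis of $H_1(X,\mathrm{pt};\Q(t)_\phi)$. The image of $H_1(\Sigma,\mathrm{pt};\Q(t)_\phi)$ is spanned by the Fox gradients of the $w_k$, so $h=m-r$. Similarly, $H^1(X;\Q(t)_{\pm\phi})$ is pulled back from a wedge of $m$ circles, so $\omega_\phi=0$. Now apply~\eqref{eq:Twisted}.\qed
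\medskip

To prove Theorem~\ref{thm:Twisted}, we pass to the cyclic cover of prime degree $p$ defined by $\phi$ and stretch the neck around $\Sigma$. The moduli space of the cover then maps equivariantly to a space of linear series on the preimage of $\Sigma$. Smith theory shows that this space has cohomology in some degree at least $p\,d(\s)-1$. Complex geometry bounds that degree from above, with an error $O(\sqrt p)$. We then let $p\to\infty$.

The paper is arranged as follows. Section~\ref{sec:Examples} gives examples of equality. In Section~\ref{sec:Relations} we derive Theorems~\ref{thm:Kernel} and~\ref{thm:BigPlus} from the relations of~\cite{OS} and a vanishing theorem. Section~\ref{sec:Covers} sets up localization for cyclic covers and proves that vanishing theorem. Section~\ref{sec:Neck} describes the solutions near the surface, and Section~\ref{sec:Series} studies the spaces of linear series. Section~\ref{sec:Proof} completes the proof of Theorem~\ref{thm:Twisted}. Numbered references to~\cite{OS} follow the arXiv version.

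\section{Examples}\label{sec:Examples}

We recall the surgery formula~\cite[Proposition~2.2 and Remark~2.3]{OS}. Suppose that $X$ is obtained from $X'$ by surgery on a null-homologous two-sphere, and let $\gamma$ be the core of the new $S^1\times D^3$. For corresponding $\SpinC$ structures and chambers,
\begin{equation}\label{eq:Surgery}
d(\s)=d(\s')+1,\qquad \SW_{X,\s}(a\cdot\gamma)=\pm\SW_{X',\s'}(a).
\end{equation}
By \emph{adding a handle} to $(X,\Sigma)$ we mean taking the connected sum with the pair $(S^1\times S^3,\,S^1\times\text{unknot})$. This preserves $[\Sigma]$ and $\nu$, and raises $g$, $d(\s)$ and $\kappa$ by one. Formula~\eqref{eq:Surgery} applies with $\gamma$ the new curve $B=S^1\times\mathrm{pt}\subset\Sigma$.

\subsection{Surfaces with prescribed fundamental group}
Let $\Sigma_0\subset X_0$ have genus $g_0$ and give equality in~\eqref{eq:OS}. In $X_0\#m(S^1\times S^3)$, attach $k$ tubes to $\Sigma_0$ along arcs representing arbitrary words $w_1,\dots,w_k$. The resulting surface has genus $g_0+k$, and the image of its fundamental group in the free factor is $\langle w_1,\dots,w_k\rangle$. It gives equality in Theorem~\ref{thm:Sum} whenever the Fox gradients of these words are independent.

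For instance, take the commutators $w_l=[x_1,x_{l+1}]$ for $1\leq l<m$. Their gradients are independent, because $\partial w_l/\partial x_{l+1}=t_1-1$ and no other $w_k$ involves $x_{l+1}$. Consider surfaces of degree $n\geq3$ in $\mathbb{CP}^2\#m(S^1\times S^3)$ whose fundamental group has image containing these commutators. Their minimal genus is therefore exactly
$$\tfrac12(n-1)(n-2)+m-1.$$
The minimizers just constructed induce the zero map on $H_1$, so the untwisted inequalities give only $\frac12(n-1)(n-2)$ for them. Curves in a $K3$ surface give similar examples with $b_2^+>1$.

\subsection{Ruled surfaces}
Let $\Sigma_0$ be a section, of any square $n\geq0$, of a ruled surface over a curve of genus $g_0>0$. Twist the canonical $\SpinC$ structure by $k$ times the fiber class. Then the moduli space is $\Sym^k(\Sigma_0)$, we have $\nu=2g_0-2-2k$, and $\SW(U^k)\neq0$; compare~\cite[Section~2.2]{OS}. Suppose that $k\leq g_0-1$, and add $\kappa$ handles. The element $b=U^kB_1\cdots B_\kappa$ satisfies $\nu+d(b)+\kappa=2g-2$. So Theorem~\ref{thm:Kernel} is sharp for all $n$, $\kappa$, $g_0$ and $k$.

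With no handles, $k=g_0-1$ and $\phi\neq0$, we have $h=0$ and $\omega_\phi=2g_0-2$. Equality holds in~\eqref{eq:Twisted}, so the term $\omega_\phi$ cannot be reduced when $b_2^+=1$.

\subsection{Arbitrary self-intersection}
Take a smooth curve of genus $g_0>0$ in a $K3$ surface, blow up any number of its points, and add $k$ handles. The element $b=B_1\cdots B_k$ gives equality in Theorem~\ref{thm:BigPlus}, and every square $n\leq2g_0-2$ occurs. Starting instead from an exceptional sphere, we obtain the exceptional case of that theorem.

\section{From Relations to Inequalities}\label{sec:Relations}

From now on we write
$$e=g-1-\nu/2.$$
For $e\geq0$ there is a natural ring homomorphism $\Alg(\Sigma)\to H^*(\Sym^e\Sigma;\Q)$. By Macdonald~\cite{Mac}, it is onto, and it is an isomorphism in degrees at most $e$. For $e<0$ we regard $\Sym^e\Sigma$ as empty. The following is what the proof of~\cite[Theorem~1.7]{OS} establishes.

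\begin{prop}\label{prop:Relation}
Let $\Sigma$ have any self-intersection number, and suppose that $\nu\geq0$. If a homogeneous element $b\in\Alg(\Sigma)$ maps to zero in $H^*(\Sym^e\Sigma;\Q)$, then there is $b'\in\Alg(\Sigma)$ of degree $d(b)+\nu$ with
$$\SW_{X,\s}(a\cdot i_*b)=\SW_{X,\s-\PD[\Sigma]}(a\cdot i_*b')\qquad\text{for all }a\in\Alg(X).$$
When $b_2^+(X)=1$, both sides are taken in the same chamber.
\end{prop}

\begin{proof}
All references are to~\cite{OS}. Blowing up as in Section~3 there, we may assume that $[\Sigma]\cdot[\Sigma]<2-2g$. If $e<0$, the assertion is Theorem~3.3. Otherwise, Propositions~3.5 and~3.7 give
$$\SW_{X,\s}(a\cdot i_*b)=\SW^{irr}_\s(a\cdot i_*b)+\SW_{X,\s-\PD[\Sigma]}(a\cdot i_*(b\,c_1))$$
for some $c_1\in\Alg(\Sigma)$. Lemma~6.7 and Propositions~6.9 and~5.9 give
$$\SW^{irr}_\s(a\cdot i_*b)=\SW_{(X_0,C)}(a\otimes\bar b)+\SW_{X,\s-\PD[\Sigma]}(a\cdot i_*c_2)$$
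for some $c_2\in\Alg(\Sigma)$. Here $\SW_{(X_0,C)}$ is the relative invariant of the complement of $\Sigma$ with boundary values in $C=\Sym^e\Sigma$, and $\bar b$ is the image of $b$ in $H^*(C)$ (Proposition~6.10). By hypothesis $\bar b=0$. Since $d(\s-\PD[\Sigma])=d(\s)+\nu$, we may take for $b'$ the part of $b\,c_1+c_2$ in degree $d(b)+\nu$.
\end{proof}

\begin{lemma}\label{lem:Algebra}
Let $L\subset H_1(\Sigma;\Q)$ be a subspace of dimension $l$. Every class in $H^*(\Sym^e\Sigma;\Q)$ of degree $n>\max\{e,2e-l\}$ lies in the ideal generated by $L$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, it is enough to show that a class $y$ of degree $2e-n$ which is annihilated by $L$ is zero. This degree is less than $e$, so the equations $\gamma y=0$ for $\gamma\in L$ already hold in $\Alg(\Sigma)$. Hence $y$ is divisible by the product of a basis of $L$. Its degree is less than $l$, so $y=0$.
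\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kernel}]
The inequality fails exactly when $d(b)>\max\{e,2e-\kappa\}$. In that case Lemma~\ref{lem:Algebra} allows us to change $b$, without changing $i_*b$, so that Proposition~\ref{prop:Relation} applies. Thus $\SW_{X,\s-\PD[\Sigma]}(a\cdot i_*b')\neq0$ with $d(b')\geq d(b)$. Passing from $\s$ to $\s-\PD[\Sigma]$ increases $\nu$ by $2[\Sigma]\cdot[\Sigma]\geq0$, so the inequality fails again. By induction, $\s-k\PD[\Sigma]$ is basic for every $k\geq0$. But only finitely many of these structures are basic, also in the given chamber when $b_2^+=1$ \cite[Section~1]{OS}.
\end{proof}

Theorem~\ref{thm:BigPlus} needs the following result, which is proved in Section~\ref{sec:Covers}.

\begin{prop}\label{prop:Vanishing}
Suppose that $b_2^+(X)>1$. For all $\s$ and all $a\in\Alg(X)$:
\begin{enumerate}
\item $\SW_{X,\s}(a\cdot U)=0$;
\item $\SW_{X,\s}(a\cdot(y\cap\phi))=0$ for all $y\in H_2(X;\Z)$ and $\phi\in H^1(X;\Z)$.
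\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:BigPlus}]
Orient $\Sigma$ so that $\nu=|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]$. Let $K$ be the kernel of $i_*$ on $H_1(\Sigma;\Q)$. Its orthogonal complement $K^\perp$ for the intersection form is Poincar\'e dual to the image of $H^1(X;\Q)$. So $i_*K^\perp$ is spanned by the classes $[\Sigma]\cap\phi$. The space $L=K+K^\perp$ is coisotropic, hence has dimension at least $g$. Let $I\subset\Alg(\Sigma)$ be the ideal generated by $U$ and $L$. It contains everything of degree greater than $g$. By Proposition~\ref{prop:Vanishing}, the invariants of every $\SpinC$ structure vanish on $\Alg(X)\cdot i_*I$.

In particular $d(b)\leq g$, which proves the theorem when $\nu\leq-2$. Suppose that $\nu\geq0$ and that the inequality fails, so that $d(b)\geq e+1$. Since $e<\dim L$, Lemma~\ref{lem:Algebra} allows us to change $b$ by an element of $I$ so that Proposition~\ref{prop:Relation} applies. The resulting $b'$ is not in $I$. Hence
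$$g\geq d(b')=d(b)+\nu\geq e+1+\nu=g+\nu/2,$$
which forces $\nu=0$ and $d(b)=g$.

If also $[\Sigma]\cdot[\Sigma]\geq0$, then $[\Sigma]\cdot[\Sigma]=\langle c_1(\s),[\Sigma]\rangle=0$, and the argument can be repeated for $\s-\PD[\Sigma]$ and $b'$. So all the structures $\s-k\PD[\Sigma]$ with $k\geq 0$ are basic, and $[\Sigma]$ is torsion.
\end{proof}

\section{Gauge Theory on Cyclic Covers}\label{sec:Covers}

Let $\phi\in H^1(X;\Z)$ take the value $1$ on some loop, and let $p$ be an odd prime which does not divide the order of the torsion subgroup of $H^2(X;\Z)$. The reduction of $\phi$ defines a connected cover $\pi\colon\wt X\to X$ with group $G=\Z/p$. Choose a metric and a perturbation on $X$ for which there are no reducible solutions in $\s$, and pull everything back. There are then no reducible solutions on $\wt X$ either, since one could be averaged.

Let $\cB$ and $\wt\cB$ be the spaces of irreducible configurations modulo gauge, in Sobolev completions of high order. Let $\wt\cM\subset\wt\cB$ be the moduli space. It is compact and $G$-invariant, and has expected dimension $pd$, where $d=d(\s)$. We do not assume that it is regular.

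The fixed set $\wt\cB^G$ is $\cB$. Indeed, an irreducible configuration has trivial stabilizer in the gauge group. So a fixed point determines a unique lift of the action to the spinor bundle, and descends to a configuration in some structure $\s'$ with $\pi^*\s'=\pi^*\s$. By the transfer, $\s'-\s$ is killed by $p$, so $\s'=\s$.

Cohomology has coefficients in $\Fp$ unless others are indicated. Write $H^*_G$ for Borel cohomology, and $u\in H^2_G(\mathrm{pt})$ for the Euler class of a faithful character. Let $\epsilon$ be the Euler class of the representation $\R[G]/\R$, a non-zero multiple of $u^{(p-1)/2}$. For an integral element $a\in\Alg(X)$, let $\mu(a)\in H^*(\cB)$ be the usual class. Localization formulas of the following kind appear in~\cite{RW,Nak,Bar}; we include the version we need.

\begin{prop}\label{prop:Localization}
For each invariant open neighborhood $\cO$ of $\wt\cM$ there is an $H^*_G(\mathrm{pt})$-linear map $\int\colon H^n_G(\cO)\to H_G^{n-pd}(\mathrm{pt})$ with the following properties.
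\begin{enumerate}
\item If $b_2^+(X)>1$ and $\xi\in H_G^{pd}(\cO)$ has underlying class $\mu(\tilde a)$, then $\int\xi\equiv\SW_{\wt X,\pi^*\s}(\tilde a)\pmod p$.
\item If $\xi$ restricts to $u^k\mu(a)$ on $\cO^G$, with $a$ of degree $d$ and $\SW_{X,\s}(a)\not\equiv0\pmod p$, then $\int\xi\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a finite-dimensional reduction, as in~\cite{CMS}. The equations define an equivariant Fredholm section $\sigma$ of a Hilbert bundle over $\wt\cB$. Choose a finite invariant set of sections which spans the cokernel of the linearization at every point of $\wt\cM$. These give an equivariant bundle map $\Gamma$ from a finite-dimensional representation $V$. Near $\wt\cM\times\{0\}$, the set
$$Z=\{(y,w)\in\cO\times V:\sigma(y)=\Gamma_y(w)\}$$
is an oriented $G$-manifold of dimension $pd+\dim V$. The projection $w\colon Z\to V$ has zero set $\wt\cM$. After shrinking $Z$, an equivariant Thom class $\tau_V$ pulls back to a compactly supported class. Define $\int\xi=\int_Z\xi\cup w^*\tau_V$. The fiber of $w$ over a small regular value is a perturbed moduli space, and this gives~(1).

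The map $Z^G\to V^G$ is the same construction for $X$. Let $\mathcal N$ be the normal bundle of $Z^G$. The fixed point formula in Borel cohomology gives, after inverting $u$,
$$\int\xi=\int_{Z^G}u^k\,\mu(a)\cup w^*\tau_{V^G}\cdot\frac{\mathrm{eul}(V/V^G)}{\mathrm{eul}(\mathcal N)}.$$
The class $\mu(a)\cup w^*\tau_{V^G}$ has top degree on $Z^G$, so only the restriction of $\mathrm{eul}(\mathcal N)$ to a point matters. At a fixed point, $TZ-V$ is the equivariant index of the deformation complex. This is $d\cdot\R[G]$, because $G$ acts freely on $\wt X$. So the ratio of Euler classes is $\epsilon^{-d}$.

Here the non-trivial irreducible representations of $G$ are oriented by fixed complex structures. These identify the determinant lines of $X$ and $\wt X$ over the connected space $\cB$, so the orientations agree up to one overall sign. Thus $\int\xi=\pm u^k\epsilon^{-d}\,\SW_{X,\s}(a)\neq0$.
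\end{proof}

Fix a reference connection $A_0$ pulled back from $X$, and write connections as $A_0+\theta$ with $\theta$ an imaginary one-form. For a loop $\gamma$, the map $\Hol_\gamma=\exp\int_\gamma\theta$ to $S^1$ represents $\pm\mu(\gamma)$ \cite[Proposition~9.1]{OS}.

\begin{proof}[Proof of Proposition~\ref{prop:Vanishing}]
The simple type theorem~\cite[Corollary~1.3]{HLW} states that $\SW_{X,\s}(U^q)=0$ for $q>0$ whenever $b_2^+(X)>1$, with no condition on $b_1$. Suppose that $\SW_{X,\s}(U^q\gamma_1\cdots\gamma_j)\neq0$, where the $\gamma_k$ belong to a basis of $H_1(X;\Z)$ modulo torsion. Perform surgery on these loops in turn. Each belt sphere is null-homologous, so~\eqref{eq:Surgery} applies, and $b_2^+$ does not change. We reach a manifold with $\SW(U^q)\neq0$. Hence $q=0$, which proves~(1).

For~(2), put $\gamma=y\cap\phi$ and suppose that $\SW_{X,\s}(a\cdot\gamma)\neq0$. Replace $X$ by $X\#(S^1\times S^3)$, with new loop $\gamma_0$, and extend $\phi$ by $\phi(\gamma_0)=1$. This does not change $y\cap\phi$. By~(1) and~\eqref{eq:Surgery}, there are loops $\gamma_k$ with
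$$\SW_{X,\s}(\gamma_0\,\gamma\,\gamma_1\cdots\gamma_{d-2})\neq0.$$
Adding multiples of $\gamma_0$, we may assume that $\phi(\gamma_k)=0$ for $k\geq1$. Choose $p$ as above, not dividing this integer. We construct three kinds of classes in $H^*_G(\wt\cB)$.

For $k\geq1$, the loop $\gamma_k$ has $p$ closed lifts, whose holonomies give an equivariant map $\wt\cB\to(S^1)^p$. Pull back the equivariant Poincar\'e dual of the point $(1,\dots,1)$. This gives a class $\xi_k$ of degree $p$. Its underlying class is, up to sign, the product of the $\mu$-classes of the lifts, and its restriction to $\cB$ is $\pm\epsilon\,\mu(\gamma_k)$.

Next, let $\lambda$ be a closed three-form representing $\PD[y]\cup\phi$. Since $\pi^*\phi$ is divisible by $p$, the form $\frac1p\pi^*\lambda$ has integral periods. So $\exp(\frac1p\int_{\wt X}\theta\wedge\pi^*\lambda)$ is an invariant map $\wt\cB\to S^1$. It defines a class $\xi_\gamma$ of degree one. Its underlying class is a $\mu$-class, and its restriction to $\cB$ is $\pm\mu(\gamma)$.

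Finally, the preimage $\tilde\gamma_0$ of $\gamma_0$ is a single circle. Consider the invariant cooriented hypersurface $H=\{\Hol_{\tilde\gamma_0}=1\}$ in $\wt\cB$. Over $H$, the solutions of $df+\theta f=0$ on $\tilde\gamma_0$ form an equivariant line bundle $\mathcal L$, whose underlying Chern class is $\pm\mu(U)$. Let $\xi_0$ be the push-forward of $c_1^G(\mathcal L)^{p-1}$ to $\wt\cB$. It has degree $2p-1$ and underlying class $\pm\mu(\tilde\gamma_0U^{p-1})$. Now $H$ meets $\cB$ transversally in the $p$ hypersurfaces $\{\Hol_{\gamma_0}=e^{2\pi il/p}\}$. Over the $l$-th of these, $G$ acts on $\mathcal L$ through the $l$-th power of a fixed faithful character. So $\xi_0$ restricts on $\cB$ to
$$\pm\mu(\gamma_0)\sum_{l\in\Fp}(\mu(U)+lu)^{p-1}=\mp u^{p-1}\mu(\gamma_0).$$

The product $\xi=\xi_0\,\xi_\gamma\,\xi_1\cdots\xi_{d-2}$ has degree $(2p-1)+1+p(d-2)=pd$. By part~(2) of Proposition~\ref{prop:Localization}, $\int\xi\neq0$. By part~(1) of that proposition, the invariant of $\wt X$ is non-zero on a multiple of $U^{p-1}$. Since $b_2^+(\wt X)\geq b_2^+(X)>1$, this contradicts the first assertion of the present proposition, applied to $\wt X$.
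\end{proof}

\section{The Moduli Spaces near the Surface}\label{sec:Neck}

We begin the proof of Theorem~\ref{thm:Twisted}. It is enough to prove the more precise statement, which says that
\begin{equation}\label{eq:Goal}
d(\s)\leq e+h+\omega_\phi/2.
\end{equation}

\begin{lemma}\label{lem:Reduction}
It suffices to prove~\eqref{eq:Goal} under the following assumptions: $[\Sigma]\cdot[\Sigma]=0$; there is a loop $B\subset\Sigma$ with $\phi(B)=1$; each $\phi(\gamma_k)$ is zero; and $\SW_{X,\s}(U^qB\gamma_1\cdots\gamma_j)\neq0$.
\end{lemma}

\begin{proof}
Blow up $[\Sigma]\cdot[\Sigma]$ points of $\Sigma$. By the blow-up formula~\cite{FS}, \cite[Section~3]{OS}, we can extend $\s$ so that the invariant, $d(\s)$ and $\nu$ are unchanged. The numbers $h$ and $\omega_\phi$ are also unchanged, and the class of the surface is still not torsion.

Now add a handle, and extend $\phi$ by $\phi(B)=1$. Both $d(\s)$ and $e$ increase by one. The group $H_1(X,\Sigma;\Q(t)_\phi)$ is unchanged, since the new free generator of $\pi_1(X)$ lies on the surface. The rank $\omega_\phi$ does not increase, since $[\Sigma]$ is still represented in the old manifold. Finally, replace $\gamma_k$ by $\gamma_kB^{-\phi(\gamma_k)}$. This changes neither its relative homology class nor the product $B\gamma_1\cdots\gamma_j$.
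\end{proof}

We keep these assumptions for the rest of the paper. Note that $e\leq g-1$. The preimage $S$ of $\Sigma$ in the $p$-fold cover $\wt X$ is connected, and has genus $p(g-1)+1$.

Fix a metric on $\Sigma$. Let $C$ be the plane with a rotationally symmetric metric which is a product $[0,\infty)\times S^1$ outside a disk, and let $C_R$ be the part where the cylindrical coordinate $t$ is at most $R$. As a Riemann surface, $C$ is $\C$. Following~\cite{KM1}, we use the metrics
$$X_T=X^\circ\cup(\Sigma\times C_T),$$
where the metric on $X^\circ$ is fixed and is a product near the boundary.

Choose $v\in H^2(X;\R)$ with $v^2>0$ and $v(\Sigma)>0$. Choose a closed form $\eta$ representing $v+2\pi c_1(\s)$, which is fixed on $X^\circ$ and pulled back from $\Sigma$ on $\Sigma\times C_T$. Put $\cF=F_{\det A}+i\eta$. We use the equations
$$D_A\Phi=0,\qquad \tfrac12\,\mathrm{cl}(\cF^+)=(\Phi\Phi^*)_0,$$
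with the conventions of~\cite{KM2}. Since $[i\cF]=-v$ has positive square, there are no reducible solutions. Since $v(\Sigma)>0$, these equations compute the invariant in the required chamber for every $T$.

On the K\"ahler manifold $S\times C$ we write $\Phi=(\alpha,\beta)$, where $\alpha$ is a section of a line bundle $E$ and $\beta$ is a $(0,2)$-form with values in $E$. We regard $A$ as a connection on $E$. The degree of $E$ on $S$ is $pe$.

\begin{prop}\label{prop:Limit}
There is an integer $N$, independent of $p$, with the following property. For fixed $p$, every sequence of solutions on $\wt X_{T_n}$ with $T_n\to\infty$ has a subsequence which converges modulo gauge, smoothly on compact subsets of $S\times C$, to a solution $(A,\alpha,0)$ such that:
\begin{enumerate}
\item $\dbar_A$ is integrable and $\dbar_A\alpha=0$;
\item $\alpha$ vanishes identically on fewer than $N$ of the curves $S\times\{z\}$;
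\item the holomorphic line bundles $E|_{S\times\{z\}}$ are all isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
For a compact domain $W$ with product collar, let
$$\cE(W)=\frac14\int_W\cF\wedge\cF-\int_{\partial W}\langle\Phi,D\Phi\rangle$$
be the topological energy~\cite[Sections~4.5 and~29.1]{KM2}, where $D$ is the boundary Dirac operator. It is additive under cutting. For a solution, the Weitzenb\"ock formula gives
$$\cE(W)=\int_W\Big(\tfrac14|\cF|^2+|\nabla_A\Phi|^2+\tfrac14|\Phi|^4+\tfrac14\mathrm{scal}\,|\Phi|^2-\tfrac12\langle\Phi,\mathrm{cl}(i\eta^+)\Phi\rangle\Big).$$
So the energy of the preimage of $X^\circ$ is at least $-p$ times a constant. On a segment of the neck, the energy is twice the drop of the Chern--Simons--Dirac functional. It is therefore non-negative, and it bounds the square of the $L^2$ norm of $\partial_t(A,\Phi)$ in temporal gauge. The total energy is $-pv^2/4$. Hence
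\begin{equation}\label{eq:Energy}
\cE(S\times C_R)\leq c\,p\qquad(0\leq R\leq T),
\end{equation}
with $c$ independent of $p$, $R$ and $T$. The compactness theorem~\cite[Theorem~5.1.1]{KM2} now gives a limit on $S\times C$ which satisfies~\eqref{eq:Energy} for all $R$. Its energy on the end is finite. So there are $R_n\to\infty$ such that, near $t=R_n$, it converges modulo gauge to a translation-invariant solution.

Such a solution is pulled back from a vortex on $S$, with $\beta=0$ and $\alpha\not\equiv0$; compare~\cite{MST,MW}. To see this, regard it as a solution on the compact K\"ahler surface $S\times T^2$. One of $\alpha$ and $\beta$ vanishes there, and since $v(\Sigma)>0$ it is $\beta$. The solution is then determined up to gauge by the divisor of $\alpha$ \cite{Bradlow}. That divisor has zero intersection with the tori $\{y\}\times T^2$, so it is a sum of such tori. The solution therefore agrees with the pull-back of the corresponding vortex.

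We return to the limit on $S\times C$. As $\eta$ has type $(1,1)$, the form $F_A^{0,2}$ is a positive multiple of $\bar\alpha\beta$. Apply $\dbar_A$ to the Dirac equation, pair with $\beta$, and integrate over $S\times C_{R_n}$. A positive combination of $\int|\alpha|^2|\beta|^2$ and $\int|\dbar_A^*\beta|^2$ equals a boundary term, which tends to zero. So $\bar\alpha\beta=0$ and $\dbar_A\alpha=0$. Since $\alpha\not\equiv0$, we get $\beta=0$ and~(1).

For~(2), choose $y\in S$ where the limiting vortex does not vanish. Let $k_n$ be the number of zeros of $\alpha$ on $\{y\}\times C_{R_n}$, with multiplicity. Change $A$ by $o(1)$ near $t=R_n$ so that it is pulled back from $S$ there, and extend it by pull-back over a second copy of $S\times D^2$. On the resulting $S\times S^2$, the class of $i\cF$ takes the value $-p\,v(\Sigma)$ on $S$. It takes the value $2\pi(2k_n+1)$ on $S^2$, where the $1$ comes from the curvature of $C$. The added piece contributes nothing to $\int\cF\wedge\cF$, and the boundary term in $\cE$ tends to zero. Therefore
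$$\cE(S\times C_{R_n})=\pi p\,v(\Sigma)\,(2k_n+1)+o(1).$$
By~\eqref{eq:Energy}, for large $n$ the number $k_n$ is less than a constant $N$ independent of $p$. Every curve $S\times\{z\}$ on which $\alpha$ vanishes contributes to $k_n$ for large $n$. This proves~(2).

For~(3), note that the holomorphic bundle $E$ defines a holomorphic map $C\to\Pic(S)$, which lifts to an entire map into $H^{0,1}(S)$. On the end, its $t$-derivative is the harmonic projection of the $(0,1)$-part of $\partial_tA$ along $S$, and so is square-integrable. An entire function with finite Dirichlet integral is constant.
\end{proof}

\section{Linear Series on Cyclic Covers}\label{sec:Series}

We now choose the conformal structure of $\Sigma$. The next lemma is a crude Brill--Noether bound. Its proof follows Eisenbud and Harris~\cite{EH}; Schwarz~\cite{Schwarz} obtains finer results for cyclic covers by the same method.

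\begin{lemma}\label{lem:BN}
There is a complex structure on $\Sigma$ such that, for every prime $p$, every holomorphic line bundle $L$ on $S$ of degree at most $p(g-1)$ satisfies $h^0(L)\leq(g+2)\sqrt p$.
\end{lemma}

\begin{proof}
We first choose the structure so that, for all $p$, a linear series of degree $n$ and dimension $r$ on $S$ can exist only if
\begin{equation}\label{eq:Plucker}
r\,p(g-1)\leq(r+1)\,n.
\end{equation}
For fixed $(p,r,n)$, the structures for which such a series exists form a closed analytic subset of Teichm\"uller space. By Baire's theorem, it is enough to show that this subset is proper when~\eqref{eq:Plucker} fails.

Since $\phi|_\Sigma$ is primitive, we can degenerate $\Sigma$ to an elliptic curve with $g-1$ elliptic tails on which $\phi$ vanishes. Then $S$ degenerates to an elliptic curve $Y$ with $p(g-1)$ elliptic tails. If all the nearby smooth covers carried such a series, this curve would carry a limit series~\cite{EH}. At a node, the vanishing orders $a_0<\dots<a_r$ on $Y$ and $a'_0<\dots<a'_r$ on the tail satisfy $a_k+a'_{r-k}\geq n$. An elliptic curve has no pencil of degree one, so $a'_{r-k}\leq n-1-k$ for $k\geq1$. Hence $a_k\geq k+1$ for $k\geq1$, and each node has ramification weight at least $r$ on $Y$. By Pl\"ucker's formula, the total weight on $Y$ is $(r+1)n$. This gives~\eqref{eq:Plucker}.

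Now twist $L$ down by $k=\lceil\sqrt p\,\rceil$ points. The result has degree $n\leq p(g-1)-k$. If it has $r+1>0$ sections, then~\eqref{eq:Plucker} gives $rk\leq n\leq p(g-1)$. So $h^0(L)\leq k+1+(g-1)\sqrt p\leq(g+2)\sqrt p$.
\end{proof}

Fix such a complex structure and a compatible metric, and then fix $N$ by Proposition~\ref{prop:Limit}. Consider pairs $(L,\psi)$, where $L$ is a $\dbar$-operator on the degree $pe$ bundle $E\to S$ and $\psi=(\psi_1,\dots,\psi_N)$ is a non-zero tuple of sections, not necessarily holomorphic. Let $\cH(S)$ be the quotient of the space of such pairs by the complex gauge group, which acts freely. In Sobolev completions it is a Hilbert manifold, fibered over $\Pic^{pe}(S)$ with projective spaces as fibers. Evaluation of gauge transformations at a point defines a line bundle on $\cH(S)$. Its Chern class, again denoted $U$, generates the cohomology of each fiber.

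Let $P(S)\subset\cH(S)$ be the locus where all the $\psi_k$ are holomorphic. It is a projective variety, with fiber $\mathbb P(H^0(L)^{\oplus N})$ over $L$, and $G$ acts on it algebraically. Define $\cH(\Sigma)$ and $P(\Sigma)$ in the same way, in degree $e$. The descent argument of Section~\ref{sec:Covers} shows that $\cH(S)^G=\cH(\Sigma)$ and $P(S)^G=P(\Sigma)$.

Using a base point pulled back from $\Sigma$, we identify $\Pic^{pe}(S)$ equivariantly with $H^1(S;\R)/H^1(S;\Z)$.

\begin{prop}\label{prop:Dimension}
Let $\Lambda_S\subset H^1(S;\Z)$ be a subgroup on which the cup product has rank $2\rho$. Let $\wh P$ be the pull-back of $P(S)$ to the covering space $\wh J=H^1(S;\R)/\Lambda_S$ of $\Pic^{pe}(S)$. Then
$$H^n(\wh P)=0\qquad\text{for }n>pe+\rho+2N(g+2)\sqrt p.$$
\end{prop}

\begin{proof}
The projection $\wh P\to\wh J$ is proper, and its fibers are projective spaces. Its direct image sheaves in odd degrees vanish. The one in degree $2k$ is generated by the global section $U^k$, so it is the constant sheaf on the closed set $W_k=\{L:Nh^0(L)>k\}$. Since $e\leq g-1$, Lemma~\ref{lem:BN} shows that $W_k$ is empty for $k\geq N(g+2)\sqrt p$. By the Leray spectral sequence, it is enough to show that $H^n(W_k)=0$ for $n>pe+\rho$.

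The set $W_k$ is analytic and lies over the image of $\Sym^{pe}S$, so its complex dimension is at most $pe$. Choose an isotropic direct summand $\Lambda'\subset\Lambda_S$ of corank $\rho$. Since $\int_S\lambda\wedge*\lambda>0$ for non-zero harmonic $\lambda$, the real span of $\Lambda'$ is totally real. Hence $H^1(S;\R)/\Lambda'$ is a product of copies of $\C^*$ and $\C$. The preimage $W'$ of $W_k$ in it is thus a Stein space of dimension at most $pe$. By Hamm's theorem~\cite{Hamm}, such a space has the homotopy type of a CW complex of real dimension at most $pe$. Finally, $W'\to W_k$ is a regular covering with group $\Z^\rho$, and the claim follows from the Cartan--Leray spectral sequence.
\end{proof}

\section{The Twisted Inequality}\label{sec:Proof}

We now prove~\eqref{eq:Goal} under the assumptions of Lemma~\ref{lem:Reduction}. Put $a=U^qB\gamma_1\cdots\gamma_j$ and $d=d(\s)$. Let $p$ be a large prime, in particular one which divides neither $\SW_{X,\s}(a)$ nor the order of the torsion of $H^2(X;\Z)$. The loops $\gamma_1,\dots,\gamma_j$ have $pj$ closed lifts to $\wt X$. Put
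$$\cH=\cH(S)\times(S^1)^{pj},\qquad Q=P(S)\times(S^1)^{pj},$$
where $G$ permutes the circle factors as it permutes the lifts.

\subsection{The map to $Q$}
Fix distinct points $z_1,\dots,z_N\in C_0$, and paths in $C_0$ from $z_1$ to the others. Given a configuration on $\wt X_T$, parallel transport along these paths identifies all the bundles $E|_{S\times\{z_k\}}$ with the first. Let $A_k$ and $\alpha_k$ be the restrictions of $A$ and $\alpha$, so identified. The Hodge decomposition gives unique functions $f_k$ on $S$ with
$$(A_k-A_1)^{0,1}=\dbar f_k+(\text{harmonic}),\qquad\int_Sf_k=0.$$
On the open set of $\wt\cB$ where some $\alpha_k$ is non-zero, define a continuous equivariant map to $\cH$ by
$$f[A,\Phi]=\big([\dbar_{A_1},e^{f_1}\alpha_1,\dots,e^{f_N}\alpha_N],\ \text{holonomies along the $pj$ lifts}\big).$$

Consider a limit as in Proposition~\ref{prop:Limit}. By~(2), some $\alpha_k$ is non-zero. By~(3) and continuity along the paths, the harmonic terms above vanish. By~(1), each $e^{f_k}\alpha_k$ is then holomorphic for $\dbar_{A_1}$. It follows that, given any neighborhood of $Q$, the map $f$ is defined on $\wt\cM$ and takes it into that neighborhood once $T$ is large.

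The space $Q$ is a finite $G$-complex, so it is an equivariant retract of an invariant neighborhood in $\cH$. If this neighborhood is small, short geodesics give an equivariant homotopy in $\cH$ from the retraction to the inclusion. Fix $T$ large. We obtain an invariant open neighborhood $\cO$ of $\wt\cM$ and an equivariant map
$$f'\colon\cO\longrightarrow Q$$
which is equivariantly homotopic to $f$ in $\cH$.

\subsection{The lift to a covering space}
Let $\Lambda$ be the image of $H^1(\wt X;\Z)$ in $H^1(S;\Z)\oplus\Z^{pj}$, under restriction to $S$ and evaluation on the lifts. Consider the covering
$$(H^1(S;\R)\oplus\R^{pj})/\Lambda\longrightarrow\Pic^{pe}(S)\times(S^1)^{pj},$$
and let $\wh Q$ be the induced covering of $Q$. The composite of $f$ with the projection to this torus is induced by an equivariant linear map. That map sends $\theta/2\pi i$ to the harmonic part of its restriction to $S\times\{z_1\}$, together with its integrals along the lifts. Gauge transformations change these data by elements of $\Lambda$. So $f$ lifts equivariantly to the induced covering of $\cH$. By homotopy lifting, $f'$ lifts to an equivariant map $\hat f\colon\cO\to\wh Q$.

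Let $\Lambda_S$ be the projection of $\Lambda$ to $H^1(S;\Z)$, and let $\Lambda_0$ be the kernel of this projection. Then $\wh Q$ is a principal bundle over the space $\wh P$ of Proposition~\ref{prop:Dimension}, with connected structure group $\R^{pj}/\Lambda_0$. Hence $H^k(\wh Q)=0$ for $k>n$, where
\begin{equation}\label{eq:n}
n=pe+\rho+\operatorname{rank}\Lambda_0+2N(g+2)\sqrt p.
\end{equation}

The rank of $\Lambda_0$ is the dimension of the span of the lifted loops in $H_1(\wt X,S;\C)$. The number $2\rho$ is the rank of the form $\langle y\cup z,[S]\rangle$ on $H^1(\wt X;\C)$. Decompose these spaces under the action of $G$. The summands are the homology of $(X,\Sigma)$ and the cohomology of $X$ with coefficients twisted by $\zeta^{\phi}$, where $\zeta^p=1$. The cup product pairs the summand for $\zeta$ with that for $\zeta^{-1}$. For all but finitely many $\zeta\in\C^*$, the dimension of the span and the rank of the pairing take their generic values $h$ and $\omega_\phi$. For large $p$, no primitive $p$-th root of unity is exceptional. Adding the contribution of $\zeta=1$, we get
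\begin{equation}\label{eq:Ranks}
\operatorname{rank}\Lambda_0\leq(p-1)h+j,\qquad 2\rho\leq(p-1)\omega_\phi+2g.
\end{equation}

\subsection{Conclusion of the proof}
The fixed set of $\cH$ is $\cH(\Sigma)\times(S^1)^j$. On $\cO^G\subset\cB$, the map $f$ is the analogous map for $X$. The classes $\mu(U)$, $\mu(B)$ and $\mu(\gamma_k)$ are pulled back by it: the first from the class $U$ on $\cH(\Sigma)$, the second from $\Pic^e(\Sigma)$, and the others from the circle factors. So there is a class $\chi\in H^d(Q^G)$ with $(f')^*\chi=\mu(a)$ on $\cO^G$.

By the localization theorem for the finite $G$-complex $Q$ \cite[Chapter~III]{tD}, some multiple $u^k\chi$ is the restriction of a class in $H^*_G(Q)$. Let $\xi\in H^*_G(\wh Q)$ be the pull-back of that class. Proposition~\ref{prop:Localization} gives
\begin{equation}\label{eq:Nonzero}
\int\hat f^*\xi\neq0.
\end{equation}

On the other hand, consider the Gysin sequence
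$$H_G^{l-2}(\wh Q)\xrightarrow{\ u\ }H_G^l(\wh Q)\longrightarrow H^l(S^1\times_G\wh Q).$$
The space $S^1\times_G\wh Q$ fibers over a circle with fiber $\wh Q$, so the last group vanishes for $l>n+1$. Therefore $\xi$ is a power of $u$ times a class $\xi'$ of degree at most $n+1$. If $n+1<pd$, then $\int\hat f^*\xi'$ has negative degree and is zero. By linearity, this contradicts~\eqref{eq:Nonzero}. So $pd\leq n+1$, and~\eqref{eq:n} and~\eqref{eq:Ranks} give
$$pd\leq pe+(p-1)\Big(h+\frac{\omega_\phi}2\Big)+2N(g+2)\sqrt p+g+j+1.$$
The integer $N$ does not depend on $p$. Dividing by $p$ and letting $p\to\infty$, we obtain~\eqref{eq:Goal}. This proves Theorem~\ref{thm:Twisted}.\qed

\end{document}
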